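# Exact Localization Laws at the Center of the Spectrum of Sign-Random Neural Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the localization length diverges at the origin of the complex plane for non-Hermitian chains with balanced excitatory and inhibitory couplings. For the random-sign chain of Feinberg and Zee, we prove that the inverse localization length is asymptotic to $|\lambda|^2F(\arg\lambda)$. Elliptic coordinates give $F$ exactly, in terms of the conductivity of a periodic sheet, and give $1/F$ as a convergent series of nonnegative terms. The result rules out the angular law proposed by Amir, Hatano and Nelson. It also shows that the density-of-states does not vanish at the origin, and that the hole opened by a weak directional bias has exactly four corners. When the coupling magnitudes are also random, the same law holds for chains that obey Dale's law. For independent bonds, however, the divergence is logarithmic and isotropic. Dale's law therefore changes the universality class.

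## I. INTRODUCTION

The linear response of a neural network is set by the eigenvalues and eigenvectors of its connectivity matrix. Amir, Hatano and Nelson (AHN) [1] examined rings with nearest-neighbor connections of random sign, a family that contains the Feinberg–Zee matrix [2]. They found localized eigenvectors whose size $\xi$ diverges as the eigenvalue $\lambda=re^{i\theta}$ tends to zero. Their numerical results led them to the ansatz

$$
\kappa\equiv1/\xi\ \propto\ r^2\,(|\cos\theta|+|\sin\theta|) \tag{1}
$$

for couplings of equal or nearly equal magnitude. They also argued that the density-of-states vanishes at the origin, and that Dale's law leaves the localization properties unchanged. The origin is important because a directional bias [3] delocalizes the states there first.

Later work has revisited $\kappa$ numerically [4], studied eigenvalue correlations [5] and treated two-band networks [6]. We know of no derivation of the angular dependence.

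Exact results do exist for neighboring problems. For uniformly random *phases*, Derrida, Jacobsen and Zeitak [7] obtained the isotropic law $\kappa\simeq r^2/2\pi$. For real $\lambda$, the sign model reduces to the band-center anomaly of the Anderson model [8,9], and related products of real matrices near the identity lead to elliptic integrals [10]. Hermitian chains with random hopping magnitudes have Dyson's logarithmic singularity [11], which has been proved for real transfer matrices under sign conditions [12,13]. None of these results covers random signs at general complex $\lambda$.

### A. Models and density-of-states

At zero bias, the two ensembles of Ref. [1] have the eigenvalue equations

$$
s_n^-\psi_{n+1}+s_{n-1}^+\psi_{n-1}=\lambda\psi_n\qquad\text{(bond model)}, \tag{2}
$$

$$
\sigma_n(\psi_{n+1}+\psi_{n-1})=\lambda\psi_n\qquad\text{(Dale model)}. \tag{3}
$$

All the $s_n^\pm$ and $\sigma_n$ are independent. Each is a fair random sign times an independent magnitude uniform on $[u,1]$. The Feinberg–Zee case is $u=1$.

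As in Ref. [1], $\kappa(\lambda)$ is the top Lyapunov exponent per site. Goldsheid and Khoruzhenko [14, Theorem 1.1] treat tridiagonal matrices with nonconstant i.i.d. rows whose entries, and inverse off-diagonal entries, have a finite positive moment. Their theorem shows that the eigenvalue distribution of either open chain converges almost surely to

$$
\rho=\nabla^2\kappa/2\pi . \tag{4}
$$

A bias $g$ multiplies the two hopping directions by $e^{\pm g}$ and opens a hole in the spectrum of a ring. Following Refs. [1,3], we identify the hole with the component of $\{\kappa<g\}$ containing the origin. Our statements about the hole refer to this set.

### B. Main results

Let $\mathrm{sl}$ be the lemniscate sine, with $\mathrm{sl}'^2=1-\mathrm{sl}^4$, $\mathrm{sl}(0)=0$ and $\mathrm{sl}'(0)=1$. Its first positive zero is $\varpi=2.62205\ldots$. On an auxiliary $(x,y)$ plane, define

$$
t=\mathrm{sl}\,x\;\mathrm{sl}\,y,\qquad K=\frac{1-t^2}{1+t^2}.
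$$

Angle brackets denote the average over a square of side $2\varpi$, and $\mathbb E$ denotes the disorder average. Subscripts $\parallel$ and $\perp$ denote derivatives along $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. Set

$$
c(\theta)=\inf_\phi\big\langle \phi_\parallel^2+t^2(1+\phi_\perp)^2\big\rangle , \tag{5}
$$

where $\phi$ is smooth and periodic on the square. This is the effective transverse conductivity of a nonrandom sheet with local conductivities $1$ and $t^2$. Below, $\simeq$ means that the ratio of the two sides tends to one.

**(i) The law at the origin.** For the Dale model with $0<u\le1$, and for the bond model with $u=1$,

$$
\kappa(re^{i\theta})=\frac{r^2}{u}F(\theta)+o(r^2),\qquad
F(\theta)=F_0\,\frac{1+c(\theta)}{1-c(\theta)}, \tag{6}
$$

uniformly in $\theta$. Here

$$
F_0=\frac{\pi}{4\varpi^2}=\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=0.11423\ldots
$$

is the band-center constant of Ref. [8]. At each fixed angle off the real and imaginary axes, the error is $O(r^4)$.

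**(ii) An explicit series.** Let $T_\theta$ annihilate constants and multiply the Fourier mode with wavevector $\mathbf k\neq0$ by $\cos2(\arg\mathbf k-\theta)$. Then

$$
\frac1{F(\theta)}=2\pi+\frac1{F_0}\sum_{n=1}^\infty\big\langle (KT_\theta)^{2n}K\big\rangle . \tag{7}
$$

Every term is nonnegative, and the convergence is uniform. On the axes $F=F_0$, and off them

$$
F_0<F(\theta)<1/2\pi . \tag{8}
$$

There is a cusp on each axis, with

$$
1.01<F'(0^+)/F_0\le2/\sqrt\pi<1.13. \tag{9}
$$

Equation (1) thus has the correct exponent but not the correct angular dependence. It requires $F(\pi/4)/F(0)=\sqrt2$, whereas Eq. (8) bounds this ratio by $2\varpi^2/\pi^2<1.394$. It also requires $F'(0^+)=F(0)$, contrary to Eq. (9). Both margins are small, which is consistent with the good numerical fit in Ref. [1].

**(iii) Density-of-states and hole.** For the models in (i),

$$
\int_{|\lambda|<r}|\sin(2\arg\lambda)|\,d\rho\simeq\frac{r^2}{u\varpi^2}. \tag{10}
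$$

The weight vanishes on both axes, so the eigenvalues *off* the axes have nonzero mean density near the origin. As $g\to0$, the rim of the hole is

$$
r\simeq\sqrt{ug/F(\theta)}. \tag{11}
$$

This limiting curve has exactly four corners.

**(iv) Random bond magnitudes.** For the bond model with any $0\le u<1$,

$$
\kappa(\lambda)\simeq\frac{\Sigma^2}{2\log(1/|\lambda|)},\qquad
\Sigma^2=\operatorname{Var}\log|s|=1-\frac{u\log^2u}{(1-u)^2}, \tag{12}
$$

uniformly in $\arg\lambda$. The law $\kappa\simeq r^2F(\theta)$ still holds in the intermediate regime $r\to0$, $(1-u)/r\to0$.

Section II reduces the problem to a diffusion, and Sec. III evaluates $F$. Sections IV and V derive (iii) and Eq. (12). The appendices prove an elliptic identity and Eq. (9).

## II. TRANSFER MATRICES NEAR THE ORIGIN

We use two theorems of Furstenberg [15]. Suppose i.i.d. invertible complex $2\times2$ matrices $A$ have $\mathbb E\log^+\|A^{\pm1}\|<\infty$ and preserve no finite union of lines. Then their top exponent equals $\int\mathbb E\log(\|A\Psi\|/\|\Psi\|)\,d\nu$ for any stationary measure $\nu$ on the Riemann sphere. If they also lie in $SL(2,\mathbb C)$ and in no compact subgroup, $\nu$ is unique.

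### A. Reduction to random shears

The Dale model reads $\psi_{n+1}+\psi_{n-1}=\lambda v_n\psi_n$ with $v_n=1/\sigma_n$. The $v_n$ are bounded and symmetric, and $\mathbb Ev_n^2=1/u$. In the variables $p_n=(-1)^n\psi_{2n}$ and $q_n=(-1)^n\psi_{2n+1}$, two steps become two shears:

$$
p_{n+1}=p_n-\lambda v_{2n+1}q_n,\qquad q_{n+1}=q_n+\lambda v_{2n+2}p_{n+1}. \tag{13}
$$

For $\lambda\ne0$, the group they generate contains nontrivial upper and lower shears, so Furstenberg's hypotheses hold.

For the bond model, let $\log\bar s=\mathbb E\log|s|$ and multiply $\psi_n$ by $\prod_{k<n}(s_k^-/\bar s)$. This does not change $\kappa$, and it gives

$$
\psi_{n+1}+b_n\psi_{n-1}=(\lambda/\bar s)\psi_n,\qquad b_n=s_{n-1}^+s_{n-1}^-/\bar s^2 . \tag{14}
$$

The $b_n$ are i.i.d. with $\mathbb E\log|b_n|=0$. Write $b_n=\epsilon_{n-1}\epsilon_n|b_n|$ with independent fair signs $\epsilon_n$, and multiply $\psi_n$ by $\prod_{k<n}\epsilon_k$. Then

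$$
\psi_{n+1}+|b_n|\psi_{n-1}=(\lambda/\bar s)\epsilon_n\psi_n . \tag{15}
$$

At $u=1$ this is the Dale model, in agreement with Ref. [1].

### B. The diffusion limit

The weak-disorder argument in this subsection is of a standard kind [9]. Put $\omega=e^{i\theta}$. Let $X_1$ and $X_2$ generate the flows $(p,q)\mapsto(p+\tau\omega q,q)$ and $(p,q)\mapsto(p,q+\tau\omega p)$, with $\tau$ real. Define

$$
L_\theta=X_1^2+X_2^2 .
$$

Call $U$ a *height* if $U(\Psi)-\log\|\Psi\|$ is a smooth real function of $z=p/q$ on the sphere, where $\Psi=(p,q)$. Every repeated derivative of a height along the $X_j$ is a smooth function on the sphere.

Stationarity allows any height to replace $\log\|\Psi\|$ in Furstenberg's formula. Expand the change of $U$ under Eq. (13) in powers of $r$. Odd orders average to zero, so

$$
\kappa(\lambda)=\frac{r^2}{4u}\int L_\theta U\,d\nu_\lambda+O(r^4), \tag{16}
$$

where $\nu_\lambda$ is the stationary measure. For fixed $U$, the error is uniform in $\theta$.

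Take $r_n\to0$ and $\theta_n\to\theta$, and let $\nu$ be a weak limit of the stationary measures. Subtracting Eq. (16) for two heights gives $\int L_\theta h\,d\nu=0$ for every smooth $h$ on the sphere. The semigroup $e^{\tau L_\theta}$ preserves smoothness, so $\nu$ is invariant under it.

This semigroup comes from a Brownian motion on $SL(2,\mathbb C)$ whose support contains both shear groups. Furstenberg's uniqueness theorem therefore shows that $\nu=\nu^\theta$ depends only on $\theta$. Hence

$$
\frac{u\,\kappa(r_ne^{i\theta_n})}{r_n^2}\longrightarrow F(\theta)\equiv\frac14\int L_\theta U\,d\nu^\theta\ \ge0 . \tag{17}
$$

Since the sequences were arbitrary, $F$ is continuous and the convergence is uniform.

For Eq. (15) with $u<1$, the shears are interleaved with dilations of $p$ or $q$ by $|b_n|$. Their logarithms are independent, centered and $O(1-u)$, so they add $O((1-u)^2)$ to Eq. (16). Also $\bar s\to1$ as $u\to1$. This proves the statement in (iv) about the intermediate regime.

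Now suppose $\theta$ is off the axes, so that $\omega^2$ is not real. Double commutators of $X_1$ and $X_2$ produce the shears with $\omega^3$ in place of $\omega$. The real Lie algebra generated is therefore all of $\mathfrak{sl}(2,\mathbb C)$, and Hörmander's bracket condition holds on the sphere.

On a compact connected manifold, a sum of squares satisfying this condition is hypoelliptic, and its semigroup converges uniformly and exponentially to equilibrium [16]. For any height $U_0$, the function $U=U_0+\int_0^\infty e^{\tau L_\theta}(L_\theta U_0-4F)\,d\tau$ is thus a height satisfying

$$
L_\theta U=4F(\theta). \tag{18}
$$

Using this height in Eq. (16) gives the $O(r^4)$ error claimed in (i).

## III. THE ANGULAR FUNCTION

### A. Elliptic coordinates

Keep $\theta$ off the axes, and write the solution of Eq. (18) as $U=\log|q|+H(z)$. The first flow sends $z$ to $z+\tau\omega$. The second sends $z$ to $z/(1+\tau\omega z)$ and $q$ to $q(1+\tau\omega z)$. Differentiating twice in $\tau$ gives

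$$
L_\theta U=2\,\mathrm{Re}\big\{\omega^2[(1+z^4)H_{zz}+2z^3H_z]\big\}+2(1+|z|^4)H_{z\bar z}-\mathrm{Re}(\omega^2z^2). \tag{19}
$$

The holomorphic part acquires constant coefficients under the substitution

$$
z(w)=e^{-i\pi/4}\,\mathrm{sl}\frac{(1+i)w}{2},\qquad w=x+iy, \tag{20}
$$

which obeys $z'^2=(1+z^4)/2$ and $z''=z^3$. Indeed, the square bracket in Eq. (19) equals $2H_{ww}$. Appendix A shows that

$$
\frac{|1+z^4|}{1+|z|^4}=K(x,y), \tag{21}
$$

so the middle term is $K^{-1}\nabla^2H$, with the Laplacian taken in $(x,y)$.

To absorb the last term, we use standard facts about elliptic functions [17]. The function $z(w)$ has periods $2\varpi$ and $2i\varpi$, and it covers the sphere twice per period square. Its poles are simple and form $\varpi+\Lambda$, where $\Lambda=(1+i)\varpi\,\mathbb Z[i]$ is a square lattice with cell area $2\varpi^2$. Since $z^2/2$ solves $\wp'^2=4\wp^3+\wp$, it equals the Weierstrass function $\wp(w-\varpi)$ of this lattice.

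Let $S(w)$ be the Weierstrass sigma function of $\Lambda$, evaluated at $w-\varpi$. Then $(\log S)''=-z^2/2$. The vector $(Sz,S)$ is entire and never zero, so

$$
V(w)=U(Sz,S)=H(z(w))+\log|S(w)|
$$

is smooth on the whole plane. Because $4\,\mathrm{Re}(\omega^2V_{ww})=V_{\parallel\parallel}-V_{\perp\perp}$, Eq. (18) becomes

$$
\nabla^2V+K\,(V_{\parallel\parallel}-V_{\perp\perp})=4FK . \tag{22}
$$

By continuity, this also holds at the poles and critical points of $z$.

For a square lattice of cell area $\mathcal A$, the quasi-periodicity of the sigma function makes $\log|S|-\pi|w-\varpi|^2/2\mathcal A$ periodic. Here $\pi/2\mathcal A=F_0$. Therefore

$$
V=F_0|w-\varpi|^2+h, \tag{23}
$$

with $h$ smooth and periodic.

### B. Connection to a conductivity problem

Multiplying Eq. (22) by $(1+t^2)/2$ gives $V_{\parallel\parallel}+t^2V_{\perp\perp}=2F(1-t^2)$. Insert Eq. (23) and set $\phi=h_\perp/[2(F+F_0)]$. The result is

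$$
\frac{h_{\parallel\parallel}}{2(F+F_0)}+t^2(1+\phi_\perp)=\frac{F-F_0}{F+F_0}. \tag{24}
$$

The transverse derivative of this equation is

$$
\phi_{\parallel\parallel}+[t^2(1+\phi_\perp)]_\perp=0 .
$$

This is the Euler–Lagrange equation of the convex functional (5), so $\phi$ is a minimizer. Integration by parts reduces its energy to $\langle t^2(1+\phi_\perp)\rangle$. Averaging Eq. (24) now gives

$$
c(\theta)=\frac{F-F_0}{F+F_0},
$$

which is Eq. (6) off the axes.

Zero energy would force $\phi_\perp=-1$ everywhere, which is impossible for a periodic function. Thus $F>F_0$ off the axes.

The function $c$ inherits the square symmetry of $t^2$. Appendix B shows directly from Eq. (5) that $c(0)=0$ and that $c(\theta)\to0$ as $\theta\to0$. Continuity of $F$ then extends Eq. (6) to the axes, which completes (i).

### C. A positive series for the localization length

We adapt the spectral representation used for composite media [18]. Again take $\theta$ off the axes, and let $P=\nabla^2V$. Equation (23) gives $\langle P\rangle=4F_0$ and $V_{\parallel\parallel}-V_{\perp\perp}=T_\theta P$. Equation (22) thus reads

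$$
P=K(4F-T_\theta P).
$$

Work in $L^2$ of the square, with inner product $(f_1,f_2)=\langle f_1f_2\rangle$, and define

$$
\eta=\sqrt K,\qquad B=\sqrt K\,T_\theta\sqrt K,\qquad \gamma=\sqrt K\,\Big(1-\frac{T_\theta P}{4F}\Big).
$$

The operator $B$ is self-adjoint with $\|B\|\le1$. Since $P=4F\sqrt K\gamma$, we have

$$
(1+B)\gamma=\eta,\qquad(\eta,\gamma)=F_0/F .
$$

Let $\mu$ be the spectral measure of $B$ in the vector $\eta$. The first relation says that $\mu$ is $(1+E)^2$ times the spectral measure in $\gamma$. Consequently $F_0/F=\int d\mu(E)/(1+E)$.

A $90^\circ$ rotation of the square fixes $K$ and reverses the sign of $T_\theta$, so $\mu$ is even. Monotone convergence gives

$$
\frac{F_0}{F}=\int\frac{d\mu(E)}{1-E^2}=\sum_{n\ge0}\|B^n\eta\|^2=\sum_{n\ge0}\big\langle(KT_\theta)^{2n}K\big\rangle . \tag{25}
$$

To evaluate the first term, return to the variable $z$, with Jacobian $|z'|^2=|1+z^4|/2$:

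$$
\langle K\rangle=\frac{2}{4\varpi^2}\int\frac{2\,d^2z}{1+|z|^4}=\frac{\pi^2}{2\varpi^2}=2\pi F_0 .
$$

This proves Eq. (7) off the axes. Its leading term coincides with the random-phase result of Ref. [7].

The $n=1$ term is $\langle K(T_\theta K)^2\rangle$. It could vanish only if $K_{\parallel\parallel}=K_{\perp\perp}$ identically. However, $K=1-2x^2y^2+\cdots$ near the origin, so

$$
K_{\parallel\parallel}-K_{\perp\perp}=4(x^2-y^2)\cos2\theta-16xy\sin2\theta+\cdots\not\equiv0 .
$$

Hence $F<1/2\pi$, which completes Eq. (8).

It remains to prove Eq. (25) at $\theta=0$. Its partial sums are continuous in $\theta$, so the full sum $Z$ at $\theta=0$ is at most $1$.

For the reverse inequality, choose $\varrho(y)$ with mean one and size $O(1/\delta)$, supported within $\delta$ of the zeros of $\mathrm{sl}\,y$. Then $T_0\varrho=1-\varrho$. With $\gamma=\varrho/\sqrt K$, the Cauchy–Schwarz inequality gives

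$$
1=(\eta,\gamma)^2\le Z\,(\gamma,(1+B)\gamma)=Z\big[1+\langle(K^{-1}-1)\varrho^2\rangle\big]=Z[1+O(\delta)].
$$

Thus $Z=1$. The other axes follow by symmetry, and Dini's theorem makes the convergence uniform.

## IV. DENSITY-OF-STATES AND SHAPE OF THE HOLE

Uniform convergence in Eq. (6) implies convergence of the Laplacians as distributions. These are positive measures, so Eq. (4) gives

$$
\lim_{\varepsilon\to0}\frac{\rho(\varepsilon\Omega)}{\varepsilon^2}=\frac1{2\pi u}\int_\Omega (F''+4F)(d\theta)\,r\,dr \tag{26}
$$

for every bounded Borel set $\Omega$ whose boundary carries no limiting mass. In particular, $F''+4F$ is a positive measure. It follows that $F$ has one-sided derivatives everywhere, with $F'(\theta^+)\ge F'(\theta^-)$.

To obtain Eq. (10), integrate this measure against $|\sin2\theta|$. The operator $\partial_\theta^2+4$ sends that weight to four delta functions of strength $4$, one on each half-axis. The angular integral is therefore $16F_0$. The integral over the unit disc is $4F_0/\pi u=1/u\varpi^2$, as claimed.

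Next, fix an angle off the axes and use its minimizer $\phi$ as a trial function at neighboring angles. This gives a smooth upper bound on $F$ that touches it at the chosen angle. Hence $F'(\theta^+)\le F'(\theta^-)$, and $F$ is differentiable there.

The only rays carrying mass in Eq. (26) are thus the four half-axes. Each has line density $F'(0^+)\,r/\pi u$. This establishes, in the scaling limit, the linear growth along the axes observed in Ref. [1].

Finally, Eq. (11) follows from the uniformity of Eq. (6) and from $F\ge F_0$. The limiting curve is differentiable except on the four half-axes. There its interior angle is

$$
180^\circ-2\arctan\frac{F'(0^+)}{2F_0},
$$

which lies between $121^\circ$ and $127^\circ$ by Eq. (9).

## V. RANDOM BOND MAGNITUDES

We now prove Eq. (12), starting from Eq. (14) with $0\le u<1$. The variable $b$ is bounded and has a square-integrable density. For $u>0$ that density is bounded, and for $u=0$ it has only a logarithmic singularity. We absorb $\bar s$ into $\lambda$, which does not affect Eq. (12).

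### A. An exact identity

The ratio $\zeta=\psi_n/\psi_{n-1}$ evolves by $\zeta'=\lambda-b/\zeta$. No finite set is invariant, because $b$ has a density and $0\mapsto\infty\mapsto\lambda\neq0$.

Let $\zeta$ have a stationary law, and put $m=\lambda\zeta$. Two steps, with independent couplings $b$ and $b'$, give

$$
m''=\lambda^2+\frac{b'm}{b-m},\qquad |m''|\le|\lambda|^2+|b'|\Big(1+\frac{|b|}{|b-m|}\Big). \tag{27}
$$

The density of $b$ is square integrable, so every moment of $\log^+(1/|b-m|)$ is bounded uniformly in $m$. By stationarity,

$$
\sup_{0<|\lambda|\le1}\mathbb E(\log^+|m|)^4<\infty . \tag{28}
$$

Write $\ell=\log|\zeta|$ and $\beta=\log|b-m|$. The recursion says $\ell+\ell'=\beta$. Together with Eq. (28), this shows that both tails of $\ell$ are square integrable at fixed $\lambda$. Furstenberg's formula then gives $\kappa=\mathbb E\ell=\mathbb E\beta/2$.

We also use stationarity of the second moment, in the spirit of the cocycle correction in Ref. [13]:

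$$
0=\mathbb E(\ell'^2-\ell^2)=\mathbb E\,\beta(\beta-2\ell).
$$

Substituting $\ell=\log|m|+\log(1/|\lambda|)$ yields

$$
4\kappa\log\frac1{|\lambda|}=\mathbb E\,G(m),\qquad G(m)=\mathbb E_b\big[\beta^2-2\beta\log|m|\big]. \tag{29}
$$

Now $\beta=\log|b|+\log|1-m/b|$, and scaling gives $\int_{\mathbb R}\log^4|1-m/b|\,db=O(|m|)$. By Cauchy–Schwarz, $\mathbb E_b\log^2|1-m/b|=O(|m|^{1/2})$. Since $\mathbb E\log|b|=0$,

$$
\lim_{m\to0}G(m)=\operatorname{Var}\log|b|=2\Sigma^2 .
$$

Moreover $|G(m)|\le C[1+(\log^+|m|)^2]$, so Eq. (28) makes $G(m)$ uniformly integrable.

### B. The limit $\lambda\to0$

It remains to show that $m\to0$ in probability. Along any sequence $\lambda\to0$, the laws of $m$ are tight by Eq. (28). Every limit law is invariant under $m\mapsto b'm/(b-m)$, since the singular event $b=m$ has probability zero.

Suppose a limit law had mass away from $0$. Conditioning on $m\ne0$ would give a stationary probability law for $Y=\mathrm{Re}(1/m)$ under

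$$
Y\mapsto(b/b')\,Y-1/b' .
$$

These random affine maps have no common fixed point. A theorem of Bougerol and Picard [19] states that such an i.i.d. recursion can have a stationary law only if the products of its multipliers tend to zero almost surely. Here the logarithm of their modulus is a mean-zero random walk, which does not tend to $-\infty$.

Every limit law is therefore concentrated at $0$. The right side of Eq. (29) tends to $2\Sigma^2$ along every sequence, which proves Eq. (12) uniformly in the angle.

## VI. SUMMARY AND OUTLOOK

The balanced chains of Ref. [1] fall into two classes at the center of the spectrum:

| Ensemble | Localization length | Radius of the hole as $g\to0$ |
|---|---|---|
| Dale, $0<u\le1$; bond, $u=1$ | $u/[r^2F(\theta)]$ | $\sqrt{ug/F(\theta)}$ |
| Bond, $0\le u<1$ | $(2/\Sigma^2)\log(1/r)$ | $\exp[-(\Sigma^2+o(1))/2g]$ |

The difference has a simple source. The products $\sigma_n\sigma_{n+1}$ and $s_n^+s_n^-$ have the same single-bond distribution, but neighboring Dale products share a magnitude. At $\lambda=0$ these magnitudes cancel along the chain. With independent bonds they accumulate, and $\log|\psi_n|$ performs a random walk. For $0<u<1$, a weak bias consequently opens a far larger hole when Dale's law holds.

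Several questions remain. We have no elementary closed form for $F$ at a general angle, and Eq. (9) brackets the cusp slope without evaluating it. The limit (26) does not distinguish eigenvalues exactly on an axis from those whose angle to it tends to zero. We have also not treated the crossover at $r\sim1-u$, or the quadratic regime with unequal proportions of excitation and inhibition.

## APPENDIX A: PROOF OF EQUATION (21)

For real $x$ and $y$, put $z_1=z(x)$, $z_2=z(y)$, $Q_1=\sqrt2z'(x)$ and $Q_2=\sqrt2z'(y)$. These are real, and $Q_j^2=1+z_j^4$. We use $\mathrm{sl}(iA)=i\,\mathrm{sl}A$ and the addition formula

$$
\mathrm{sl}(A+B)=\frac{\mathrm{sl}A\;\mathrm{sl}'B+\mathrm{sl}B\;\mathrm{sl}'A}{1+\mathrm{sl}^2A\;\mathrm{sl}^2B}.
$$

Taking $A=(1+i)x/2$ and $B=-iA$ gives $\mathrm{sl}\,x=\sqrt2z_1/Q_1$. Hence $t=2z_1z_2/Q_1Q_2$. Applied to Eq. (20), the same formula gives

$$
z(x+iy)=\frac{z_1Q_2+iz_2Q_1}{1+z_1^2z_2^2},\qquad |z|^2=\frac{z_1^2+z_2^2}{1+z_1^2z_2^2}.
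$$

With $M=Q_1^2Q_2^2/(1+z_1^2z_2^2)^2$, it follows that

$$
1+|z|^4=M(1+t^2),\qquad \mathrm{Im}\,z^2=Mt .
$$

Therefore $|1+z^4|^2=(1+|z|^4)^2-4(\mathrm{Im}\,z^2)^2=M^2(1-t^2)^2$. Since $|t|\le1$, this proves Eq. (21). Poles are covered by continuity.

## APPENDIX B: THE CUSP ON THE AXES

Let $\tau=\tan\theta\to0^+$ and $a=\mathrm{sl}\,x$. Beta integrals give

$$
\alpha^2\equiv\langle a^2\rangle=\pi/\varpi^2=0.45694\ldots,\qquad\langle a^4\rangle=1/3 .
$$

Averages over $|y|\le\varpi/2$ will be evaluated with $y=\tau Y/\alpha$, so that $dy/\varpi=\tau\,dY/\sqrt\pi$. On this interval $2|y|/\varpi\le|\mathrm{sl}\,y|\le|y|$ and $|\mathrm{sl}'y|\le1$. These bounds justify dominated convergence below.

**Upper bound.** Take $\phi=\phi(y)$ in Eq. (5). Then $\varrho=1+\phi'\cos\theta$ can be any smooth periodic function of mean one. The energy is

$$
\langle\tau^2(\varrho-1)^2+\alpha^2\varrho^2\,\mathrm{sl}^2y\rangle\le\langle(\tau^2+\alpha^2\mathrm{sl}^2y)\varrho^2\rangle .
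$$

Choosing $\varrho\propto(\tau^2+\alpha^2\mathrm{sl}^2y)^{-1}$ gives

$$
c(\theta)\le\big\langle(\tau^2+\alpha^2\mathrm{sl}^2y)^{-1}\big\rangle^{-1}\simeq\tau/\sqrt\pi . \tag{B1}
$$

The same family of trial functions, used at $\theta=0$, shows that $c(0)=0$.

**Lower bound.** If $\chi$ has a smooth periodic gradient, then $\langle\chi_\parallel(1+\phi_\perp)-\chi_\perp\phi_\parallel\rangle=\langle\chi_\parallel\rangle$. Cauchy–Schwarz gives Thomson's bound,

$$
c(\theta)\ge\frac{\langle\chi_x+\tau\chi_y\rangle^2}{\big\langle(\chi_y-\tau\chi_x)^2+t^{-2}(\chi_x+\tau\chi_y)^2\big\rangle}. \tag{B2}
$$

For a constant $k>0$, choose

$$
\chi=x+D(x)R(y)-\frac1\tau\int_0^y(1-R),
$$

$$
D=\int_0^x\Big(\frac{a^2}{\alpha^2}-1\Big),\qquad R=\frac{\alpha^2\mathrm{sl}^2y}{k^2\tau^2+\alpha^2\mathrm{sl}^2y}.
$$

The function $D$ is odd and has period $\varpi$. We claim that

$$
D^2\le a^2(1-a^2). \tag{B3}
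$$

On $[0,\varpi/2]$, $D$ is convex and vanishes at both ends, so $D\le0$. The function $D+a\sqrt{1-a^2}$ also vanishes at both ends. Its derivative is

$$
a^2/\alpha^2-1+(1-2a^2)\sqrt{1+a^2}.
$$

This is concave in $a^2$ and zero at $a=0$, so it can change sign only from positive to negative. Hence $D+a\sqrt{1-a^2}\ge0$, which proves Eq. (B3).

For our trial function,

$$
\chi_y=DR'-\frac{1-R}{\tau},\qquad \chi_x+\tau\chi_y=\frac{a^2R}{\alpha^2}+\tau DR' .
$$

The numerator of Eq. (B2) is $\langle R\rangle^2\to1$. In the denominator, terms odd in $D$ average to zero. The term $\tau\chi_x$ is negligible because $\chi_x$ is bounded. The denominator is therefore asymptotic to

$$
\frac{\langle(1-R)^2\rangle}{\tau^2}+\Big\langle\frac{R^2}{\alpha^2\mathrm{sl}^2y}\Big\rangle+\langle D^2\rangle\langle R'^2\rangle+\tau^2\Big\langle\frac{D^2}{a^2}\Big\rangle\Big\langle\frac{R'^2}{\mathrm{sl}^2y}\Big\rangle .
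$$

In the variable $Y$, $R$ tends to $Y^2/(k^2+Y^2)$. The four integrals are then elementary, and the sum is asymptotic to $\sqrt\pi J/\tau$, where

$$
J=\frac k2+\frac1{2k}+\frac{\alpha^2\langle D^2\rangle}{4k}+\frac{5\alpha^4\langle D^2/a^2\rangle}{4k^3}.
$$

With $k=5/4$, Eq. (B3) gives

$$
J\le\frac{41}{40}+\frac{\alpha^2(\alpha^2-1/3)}5+\frac{16}{25}\alpha^4(1-\alpha^2)<1.11 .
$$

Since $F-F_0\simeq2F_0c$, this bound and Eq. (B1) yield

$$
\frac{2}{1.11\sqrt\pi}<\frac{F'(0^+)}{F_0}\le\frac2{\sqrt\pi},
$$

which implies Eq. (9).
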